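\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\KK}{\mathbf{K}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cusp}{\sigma_{\mathrm{c}}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\wt}{\operatorname{wt}}
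\newcommand{\ch}{\operatorname{ch}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\ad}{\operatorname{ad}}
\numberwithin{equation}{section}

\begin{document}

\title[Parabolic induction from tempered representations]{Reducibility of parabolic induction from tempered representations of classical groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\sigma$ be an irreducible tempered representation of a classical $p$-adic group and let $\pi$ be an arbitrary irreducible representation of a general linear group.
We show that $\pi\rtimes\sigma$ is reducible unless an explicit condition holds, and that under this condition its length does not depend on $\sigma$.
The main part of the condition is that a certain sequence of crystal reflections, read off from $\sigma$, removes the cuspidal reducibility point from the supports of $\pi$ and of its dual.
This extends theorems of Lapid--Tadi\'c and Ciubotaru--Heiermann from supercuspidal to tempered $\sigma$.
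For ladder representations $\pi$ it gives a complete combinatorial irreducibility criterion.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper concerns the representations $\pi\rtimes\sigma$ of a classical $p$-adic group obtained by normalized parabolic induction from irreducible representations $\pi$ of a general linear group and $\sigma$ of a smaller classical group.
For supercuspidal $\sigma$ there is a dichotomy. If $\rho\rtimes\sigma$ reduces for some $\rho$ in the supercuspidal support of $\pi$, then $\pi\rtimes\sigma$ reduces, by a theorem of Lapid and Tadi\'c \cite{LT}.
Otherwise its irreducibility is independent of $\sigma$, as conjectured in \cite{LT} and proved by Ciubotaru and Heiermann \cite{CH}.
Lapid and Tadi\'c proposed the problem of treating more general $\sigma$.
We obtain the corresponding dichotomy for all tempered $\sigma$, with no restriction on $\pi$.

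Our groups are symplectic, odd special orthogonal, even orthogonal or unitary, over a non-archimedean local field of characteristic $0$. They need not be quasi-split.
We write $\tilde\pi$ for the (conjugate) dual of $\pi$, $\rho[x]$ for the twist of $\rho$ by $|\det|^x$, and $\ell$ for length.
Let $\cusp$ be the partial supercuspidal support of $\sigma$.
By Jantzen's decomposition (\cite{Ja}, \cite[\S2]{CH}) the problem splits according to the sets $\rho[\Z]\cup\tilde\rho[\Z]$.
If such a set contains no point of reducibility with $\cusp$, the tempered representations supported on it are fully induced from $\cusp$, and we are back in the supercuspidal case.
We therefore fix a supercuspidal $\rho=\tilde\rho$ and the number $\alpha\ge0$ such that $\rho[\alpha]\rtimes\cusp$ is reducible. By \cite{Mo14}, $\alpha\in\frac12\Z$. Put
\[
I=\alpha+\Z.
\]
\emph{From now on $\pi$ is supported on $\rho[I]$, and $\sigma$ on $\rho[I]$ and $\cusp$.}

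Three ingredients enter the result. The first is the length in the separated supercuspidal case.
Take any pair $(\rho',\cusp')$ as above, for any type of classical group, whose reducibility point $\alpha'$ satisfies $\rho[\pm\alpha']\notin\supp\pi$.
(Pairs with $\alpha'=\frac12$ and with $\alpha'=1$ exist, and one of these numbers is not in $I$.)
Let $\pi'$ be obtained by replacing $\rho$ with $\rho'$ in the multisegment of $\pi$. Then
\[
\ell_0(\pi)=\ell(\pi'\rtimes\cusp')
\]
depends only on $\pi$ (cf.~\cite{CH} and Proposition \ref{prop: dict}).

The second ingredient is a parametrization of tempered representations.

\begin{definition}\label{def: list}
A \emph{coloured list} $\jj$ is a finite sequence $-\frac12\le a_1\le\dots\le a_m$ in $I$, each entry of which has a colour $\pm1$, such that:
\begin{enumerate}
\item Equal entries have different colours.
\item If $-\frac12\in I$ then $-\frac12$ occurs exactly once.
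\item The sum of the colours is $\alpha$, the colour of $-\frac12$ being counted with weight $\frac12$.
\end{enumerate}
\end{definition}

For $0\le a\in I$ let $\delta(a)$ be the square-integrable representation attached to the segment $[\rho[-a],\rho[a]]$.
In \S\ref{sec: tempered} we attach to $\jj$ a tempered representation $\sigma(\jj)$, and show that every irreducible tempered representation has the form\footnote{If $\alpha=0$, this holds up to a twist which does not affect the length of any $\pi\rtimes\sigma$. See \S\ref{sec: dict}.}
\begin{equation}\label{eq: tempered}
\sigma=\delta(b_1)\times\dots\times\delta(b_l)\rtimes\sigma(\jj),\qquad l\ge0.
\end{equation}
For a discrete series representation $l=0$, and the list is read off from the M\oe glin--Tadi\'c invariants \cite{MT}.
Its entries are the $a$ such that $(\rho,2a+1)$ is a Jordan block, together with $-\frac12$ if $-\frac12\in I$.
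Two consecutive entries have different colours exactly when the sign function of $\sigma$ takes the same value on them, its value at $-\frac12$ being $1$.
For lists with repetitions see Remark \ref{rem: repeated}.

Given $\jj$, let $\XX\subset I$ consist of the entries of colour $+$ and of those $x<-\frac12$ for which $-1-x$ is not an entry of colour $-$.
Write $\XX=\{p_1>p_2>\cdots\}$ and $I\setminus\XX=\{h_1<h_2<\cdots\}$. Condition (3) says that $p_r=\alpha-r$ for large $r$. Consider the Young diagram
\[
\lambda=\{(r,c):h_c<p_r\}.
\]
The \emph{content} of the box $(r,c)$ is $\alpha+c-r$. Its \emph{sign} is that of $p_r+h_c+1$.
If this number vanishes, then $p_r$ occurs twice in $\jj$, and the sign is defined to be the colour of the second occurrence.

The third ingredient is Saito's crystal reflection \cite{Sa}.
For $i\in I$ let $\eps_i(\pi)$ be the largest $k$ such that $\pi\hookrightarrow\rho[i]^{\times k}\times\pi_1$ for some irreducible $\pi_1$. This $\pi_1$ is unique, and we denote it by $L_i\pi$.
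Define $\eps_i^*(\pi)$ and $R_i\pi$ in the same way, with $\rho[i]$ on the right.
Let $m_i(\pi)$ be the multiplicity of $\rho[i]$ in the supercuspidal support, and let $n_i=m_{i-1}-2m_i+m_{i+1}$. Set
\begin{equation}\label{eq: T}
\begin{aligned}
T_i^+(\pi)&=\soc\big(L_iR_i\pi\times\rho[i]^{\times k}\big),& k&=n_i(R_i\pi)+\eps_i(R_i\pi),\\
T_i^-(\pi)&=\soc\big(\rho[i]^{\times k}\times R_iL_i\pi\big),& k&=n_i(L_i\pi)+\eps_i^*(L_i\pi).
\end{aligned}
\end{equation}
These representations are irreducible, and their multisegments are computed by the matching rule of \cite[Theorem 5.11]{LM}.
Now run through the boxes of $\lambda$ from the last row to the first, and in each row from right to left.
Starting with $\pi$, apply $T_i^\pm$ for each box of content $i$ and sign $\pm$. Call the result $T_\jj(\pi)$.

\begin{theorem}\label{thm: main}
Let $\pi$ be irreducible and let $\sigma$ be irreducible and tempered, as in \eqref{eq: tempered}. Consider the following conditions.
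\begin{enumerate}
\item[(a)] $\rho[\alpha]\notin\supp T_\jj(\pi)\cup\supp T_\jj(\tilde\pi)$.
\item[(b)] $\pi\times\delta(b_j)$ is irreducible for $j=1,\dots,l$.
\end{enumerate}
If one of them fails, then $\pi\rtimes\sigma$ is reducible. If both hold, then $\ell(\pi\rtimes\sigma)=\ell_0(\pi)$.
In all cases $\ell(\pi\rtimes\sigma)\ge\ell_0(\pi)$.
\end{theorem}

For $\sigma=\cusp$ the diagram is empty, (a) says that $\rho[\pm\alpha]\notin\supp\pi$, and we recover the theorems of \cite{LT} and \cite{CH} quoted above.
In the next simplest case, $\alpha>0$ and $\sigma$ is the square-integrable constituent of $\rho[\alpha]\rtimes\cusp$. There is one box, and (a) says that
\[
m_{\alpha-1}+m_{\alpha+1}+\eps^*_\alpha=m_\alpha
\]
for both $\pi$ and $\tilde\pi$. Thus the supercuspidal support of $\pi$ no longer decides the matter.

Condition (b) is combinatorial by \cite{LM}. So is the condition $\ell_0(\pi)=1$ in the cases covered by \cite[Theorem 1.2]{LT}, given the irreducibility of one product for the general linear group.
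Namely, let $\pi_+$ be obtained by keeping the segments of positive exponent in the Zelevinsky multisegment of $\pi$. Combining that theorem with ours gives the following.

\begin{corollary}\label{cor: ladder}
Suppose that $\pi$ is a ladder representation, or that $\rho[\pm x]\notin\supp\pi$ for some $x\in I\cap[0,1]$. Let $\sigma$ be as in Theorem \ref{thm: main}.
Then $\pi\rtimes\sigma$ is irreducible if and only if \textup{(a)} and \textup{(b)} hold and $\pi_+\times(\tilde\pi)_+$ is irreducible.
\end{corollary}

For ladder representations the last product is again covered by \cite{LM}.
The Zelevinsky--Aubert involution transfers both results to cotempered $\sigma$.
Theorem \ref{thm: main} also applies to any $\sigma$ which is irreducibly induced from a tempered representation of a smaller classical group, since the remaining factor can be absorbed in $\pi$.
We do not treat other $\sigma$, and we do not characterize the condition $\ell_0(\pi)=1$ in general. The latter is a question about the supercuspidal case alone.

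Criteria for non-supercuspidal $\sigma$ were known for special $\pi$. See Mui\'c \cite{Mu1,Mu2} for essentially square-integrable $\pi$ and Mati\'c \cite{Ma} for Zelevinsky segments.
Atobe \cite{At22} and Bo\v snjak--Stadler \cite{BS} treat essentially Speh $\pi$ for symplectic and split odd orthogonal groups, and allow any $\sigma$ of Arthur type.

Our method is to move $\sigma$ to the general linear side.
In Kato's exotic geometry \cite{Ka09}, and in the quiver Hecke algebras of Varagnolo and Vasserot \cite{VV}, the point $\alpha$ appears as a framing of a quiver.
Borrowing a device of Crawley-Boevey \cite{CB}, we replace the framing by a new vertex.
We show that $\sigma(\jj)$ then becomes fully induced from a simple module $M$ of an ordinary quiver Hecke algebra, and that $M\times M$ is simple.
Casselman's criterion for $\sigma(\jj)$ turns into stability of $M$ in the sense of King \cite{Ki} (compare the semicuspidal modules of \cite{TW}).
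Stability is what lets us adapt an argument of Kang, Kashiwara, Kim and Oh \cite{KKKO1} to classical groups.
Young diagrams already appear in the classification of discrete series of Hecke algebras of type $B$ \cite{OS,CK}.

The paper is organized as follows. In \S\ref{sec: GL} and \S\ref{sec: classical} we collect what we need about the two kinds of algebras.
The module $M$ is constructed in \S\ref{sec: stable}, and the main irreducibility statement is proved in \S\ref{sec: irred}.
In \S\ref{sec: tempered} we identify the tempered representations and prove Theorem \ref{thm: main}.

\subsection{General notation}
Consider the quiver with vertex set $J=I\sqcup\{*,\bar*\}$ and arrows
\[
i\to i-1\ \ (i\in I),\qquad \alpha\to *,\qquad \bar*\to-\alpha.
\]
The involution $\theta$ given by $\theta i=-i$ and $\theta*=\bar*$ reverses the arrows.
Let $\Z(J)$ be the free abelian group on $J$, with the bilinear form $\langle i,j\rangle=\#\{i\to j\}-\delta_{ij}$.
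Put $n_i(\gamma)=\langle i,\gamma\rangle+\langle\gamma,i\rangle$.
We call $\gamma$ \emph{plain} if $\gamma\in\Z(I)$. Its \emph{exponent} is then its image under the homomorphism $\Z(I)\to\R$ extending the inclusion of $I$.

The group $W_n$ of signed permutations acts on $\C[x_1,\dots,x_n]$, and on words $\nu\in J^n$, a sign change acting by $\theta$.
Hence it acts on $\bigoplus_\nu\C[x_1,\dots,x_n]e_\nu$, where the $e_\nu$ are orthogonal idempotents.
The simple roots are $x_k-x_{k+1}$ and $x_n$. On the positive roots define
\[
\omega_\nu(x_k-x_l)=\langle\nu_k,\nu_l\rangle,\qquad\omega_\nu(x_k+x_l)=\langle\nu_k,\theta\nu_l\rangle,\qquad\omega_\nu(x_k)=-\delta_{\nu_k,0}.
\]
For a simple root $\beta$ let
\[
\tau_\beta e_\nu=\begin{cases}\beta^{-1}(s_\beta-1)e_\nu&\text{if }\omega_\nu(\beta)=-1,\\ s_\beta\beta^{\omega_\nu(\beta)}e_\nu&\text{otherwise.}\end{cases}
\]
Let $B_n$ be the algebra of operators generated by the $e_\nu$, $x_ke_\nu$ and $\tau_\beta e_\nu$. Omitting $\beta=x_n$ gives a subalgebra $A_n$.
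Then $A_n$ is the quiver Hecke algebra \cite{KL,Ro}, and $B_n$ is its unframed analogue of type $B$ \cite{VV,PR,Pr}.
By the basis theorem in these references, for any choice of reduced expressions the products $\tau_we_\nu$ form a basis of $B_n$ as a right module over the polynomials. The same holds for $A_n$ with $w\in S_n$.
Directly from the definition,
\begin{equation}\label{eq: top}
\tau_we_\nu=\pm w\prod_{\beta>0,\ w\beta<0}\beta^{\omega_\nu(\beta)}e_\nu+\sum_{u<w}uf_ue_\nu
\end{equation}
with rational functions $f_u$.

Modules are finite-dimensional, the $x_k$ act nilpotently, and we suppress the index $n$.
Induction from $A_m\otimes A_n$ is denoted by $\times$, induction from $A_m\otimes B_n$ by $\rtimes$, and the simple module for $n=0$ by $\one$. Thus
\begin{equation}\label{eq: induced}
X\rtimes N=\bigoplus_u\tau_u(X\otimes N),
\end{equation}
where $u$ runs over the minimal representatives of $W_{m+n}/(S_m\times W_n)$, and similarly for $\times$.
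The \emph{words} of a module $X$ are the $\nu$ with $e_\nu X\ne0$. The weight of a word is the sum of its letters in $\Z(J)$.
All words of our $A$-modules $X$ will have the same weight $\wt X$.
A \emph{left} (resp., \emph{right}) \emph{piece} of $X$ is the weight of an initial (resp., final) subword of a word of $X$.
Conjugation by $x_k\mapsto-x_{n+1-k}$ is an automorphism of $A_n$. It defines an involution $X\mapsto\tilde X$, which reverses products, reverses words, and applies $\theta$ to their letters.

\section{The general linear group}\label{sec: GL}
This section recalls known facts about $A$-modules and draws one consequence from them.

\subsection{}
The characters $\ch X=\sum_\nu(\dim e_\nu X)\nu$ of the simple modules are linearly independent \cite{KL}.
There is a duality which fixes the simple modules and reverses products \cite[Theorem 2.2]{LV}. Hence, for simple $X,Y,Z$,
\begin{equation}\label{eq: duality}
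X\times Y\twoheadrightarrow Z\quad\text{if and only if}\quad Z\hookrightarrow Y\times X.
\end{equation}
We identify the irreducible representations supported on $\rho[I]$ with the simple $A$-modules of plain weight (see \S\ref{sec: dict}).
This respects products in the Grothendieck ring, and the character corresponds to the minimal Jacquet module.
In particular, $\delta(a)$ is one-dimensional, with word $(a,a-1,\dots,-a)$. Any product of the $\delta(a)$ is simple, since the segments are nested.

\subsection{Intertwining operators}\label{sec: R}
Let $X_t=X\otimes\C[t]$, with $x_k$ acting as $x_k+t$. Let $\xi$ be the permutation which exchanges the two blocks of $Y\times X$.
We have $\xi=bz^{-1}$, where $b\in A$ and $z$ is a power of the product of the roots inverted by $\xi$.
The element $z$ is central in the parabolic subalgebra, and it acts invertibly on $Y\otimes X_t$ once $t$ is inverted. So $v\otimes v'\mapsto\xi(v'\otimes v)$ defines a morphism over $\C[t^{\pm1}]$,
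\[
\RR_{X,Y}(t):X_t\times Y\to Y\times X_t
\]
(cf.~\cite{KKK}). The same formula gives a morphism $X_{t+t'}\times Y_{t'}\to Y_{t'}\times X_{t+t'}$, which we denote in the same way.
These operators are natural in both arguments and compose as the underlying permutations do. For instance,
\[
\RR_{Y,X}(-t)\RR_{X,Y}(t)=1,\qquad\RR_{X,Y\times Z}(t)=(1\times\RR_{X,Z}(t))(\RR_{X,Y}(t)\times1).
\]
Let $d(X,Y)\in\Z$ be the order of the pole of $\RR_{X,Y}$ at $t=0$, a zero counting negatively. Let $\rr_{X,Y}:X\times Y\to Y\times X$ be the leading coefficient.
Then $d(X,Y)+d(Y,X)\ge0$, with equality if and only if $\rr_{X,Y}$ is bijective. In that case we say that $X$ and $Y$ \emph{commute}.
If $X$ commutes with $Y$ and $Z$, it commutes with every non-zero subquotient of $Y\times Z$.

A simple module $X$ is \emph{real} if $X\times X$ is simple.

\begin{theorem}[\cite{KKKO1}, {\cite[\S3.2]{KKKO2}}]\label{thm: KKKO}
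Let $X$ and $Y$ be simple, and let one of them be real. Then $\rr_{X,Y}$ spans $\operatorname{Hom}(X\times Y,Y\times X)$.
Moreover, $X\times Y$ is simple if and only if $X$ and $Y$ commute.
\end{theorem}

Call the ordered pair $(X,Y)$ \emph{unmixed} if no non-zero right piece of $X$ is a left piece of $Y$.

\begin{lemma}\label{lem: unmixed}
If $X,Y$ are simple and $(X,Y)$ is unmixed, then $d(X,Y)=\langle\wt Y,\wt X\rangle$ and $\rr_{X,Y}(v\otimes v')=\pm\tau_\xi(v'\otimes v)$.
\end{lemma}

\begin{proof}
By assumption, $\tau_\xi(Y\otimes X)$ is the only summand of $Y\times X$ which has a word with left piece $\wt X$. So the lower terms in \eqref{eq: top} do not contribute to $\xi(v'\otimes v)$.
The product in \eqref{eq: top} is a ratio of homogeneous central elements of the parabolic subalgebra, and has degree $\langle\wt Y,\wt X\rangle$.
Homogeneous central elements of positive degree kill the simple module $Y\otimes X$. Hence the product acts on $Y\otimes X_t$ as $\pm t^{\langle\wt Y,\wt X\rangle}$.
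\end{proof}

\subsection{Reflections}
Let $i\in I$, and let $X$ be any simple $A$-module. Let $\eps_i(X)$ be the largest $k$ such that a word of $X$ begins with $i^k$.
The corresponding restriction of $X$ is $\rho[i]^{\times k}\otimes L_iX$ with $L_iX$ simple, and $X$ is the unique simple quotient of $\rho[i]^{\times k}\times L_iX$ \cite{KL}.
The same holds on the right, with $\eps_i^*$ and $R_i$. So \eqref{eq: T} makes sense for $X$, with cosocles in place of socles and with $n_i(X)=n_i(\wt X)$.
By \cite[Lemma 6.5]{LV},
\begin{equation}\label{eq: jump}
\rho[i]\times X\text{ is simple if and only if }\eps_i(X)+\eps_i^*(X)+n_i(X)=0.
\end{equation}

\begin{theorem}[Kato \cite{Ka20}]\label{thm: Kato}
The category of $A$-modules with no word ending in $i$ is monoidally equivalent to the category of those with no word beginning with $i$.
On simple modules the equivalence is $T_i^+$ and its inverse is $T_i^-$. On weights it is the reflection $s_i\gamma=\gamma+n_i(\gamma)i$.
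\end{theorem}

(The reference works with graded modules. This is enough, as we only apply the theorem to products of simple modules.)

\begin{lemma}\label{lem: reflect}
Let $M'$ be real, with $\eps_i(M')=\eps_i^*(M')=0$ and $n_i(M')=1$. Let $M=T_i^\mp(M')$. Then $M$ is real.
For simple $X$, the product $X\times M$ is simple if and only if $T_i^\pm(X)\times M'$ is simple.
\end{lemma}

\begin{proof}
By symmetry take $M=T_i^-(M')$. Then $\eps_i(M)=1$, $L_iM=M'$ and $n_i(M)=-1$.
By Theorem \ref{thm: Kato}, $\eps_i^*(M)=0$, $M$ is real, and $T_i^+(X)\times M'$ is simple if and only if $R_iX\times M$ is.
If $X\times M$ is simple, so is $R_i(X\times M)=R_iX\times M$.
Conversely, suppose that $M$ commutes with $R_iX$. It also commutes with $\rho[i]$, by \eqref{eq: jump}, and therefore with $X$. Now apply Theorem \ref{thm: KKKO}.
\end{proof}

\section{Classical groups}\label{sec: classical}

\subsection{Passage to algebras}\label{sec: dict}
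For $\alpha'\ge0$ let $\HH_n(\alpha')$ be the graded Hecke algebra of type $B_n$, with parameters $k_\beta=1$ on long roots and $k_\beta=\alpha'$ on short roots.
It is the algebra of operators on $\C[X_1,\dots,X_n]$ generated by the multiplications and by $(1+k_\beta/\beta)(s_\beta-1)$ for simple $\beta$.

Let $(\rho',\cusp')$ have reducibility point $\alpha'$.
By the theorems of Heiermann \cite{He} (see \cite[\S2]{CH} for all our groups) and Lusztig \cite{Lu}, the representations of finite length supported on $\rho'[I]$ and $\cusp'$ correspond to the finite-dimensional modules over the $\HH_n(\alpha')$ with weights in $I^n$.
The same holds for general linear groups and the subalgebras of type $A$. These equivalences are compatible with parabolic induction and Jacquet functors.
In particular, induction is respected in the Grothendieck groups, and the multiplicity of $\rho'[\nu_1]\otimes\dots\otimes\rho'[\nu_n]\otimes\cusp'$ in a Jacquet module is the multiplicity of the weight $\nu$.

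The algebra $\HH_n(0)$ has an automorphism which changes the sign of the short simple reflection and fixes the other generators. We call its action the \emph{twist}.
It commutes with $\pi\rtimes\cdot$ and exchanges the two constituents of $\rho\rtimes\cusp$ when $\alpha=0$.

Let $e=\sum_{\nu\in I^n}e_{\nu*}$. The functor $N\mapsto eN$ from $B_{n+1}$-modules to $eB_{n+1}e$-modules is exact, and takes a simple module to a simple module or to $0$.

\begin{proposition}\label{prop: dict}
\begin{enumerate}
\item The simple $A$-modules of plain weight are the irreducible representations $\pi$ supported on $\rho[I]$, and $\ell_0(\pi)$ is the length of the $B$-module $\pi\rtimes\one$.
\item The simple $eB_{n+1}e$-modules, $n\ge0$, are the irreducible representations supported on $\rho[I]$ and $\cusp$.
\item If every word of the $B$-module $N$ has exactly one letter outside $I$, then $e(\pi\rtimes N)=\pi\rtimes eN$ in the Grothendieck group.
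\end{enumerate}
\end{proposition}

\begin{proof}
Complete $\HH_n(\alpha')$ at a $W_n$-orbit in $I^n$, and use the coordinates $x_k=X_k-\nu_k$ at its point $\nu$.
After multiplying by units, the completion is generated by the $e_\nu$, the power series and the operators
\[
\begin{cases}
s_\beta\beta e_\nu&\text{if }\beta(\nu)=k_\beta\ne0,\\
\beta^{-1}(s_\beta-1)e_\nu&\text{if }\beta(\nu)=0\ne k_\beta,\\
s_\beta e_\nu&\text{otherwise,}
\end{cases}
\]
where $\beta$ is now a linear form in the $x_k$. For long $\beta$ this is $\tau_\beta e_\nu$. The same is true for short $\beta$ if no letter equals $\pm\alpha'$. This proves (1).

The algebra $eB_{n+1}e$ has the basis $\tau_we_{\nu*}$ with $w\in W_n$. Let $\beta=x_n-x_{n+1}$.
A reduced expression in $W_n$ becomes one in $W_{n+1}$ on replacing $s_{x_n}$ by $s_\beta s_{x_{n+1}}s_\beta$. So $eB_{n+1}e$ is generated by $A_n$, the central element $x_{n+1}$, and
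\[
\tau_\beta\tau_{x_{n+1}}\tau_\beta e_{\nu*}=\begin{cases}s_{x_n}\beta^{\delta_{\nu_n,\alpha}}e_{\nu*}&\text{if }\nu_n\ne0,\\
x_n^{-1}(s_{x_n}-1)\beta^{\delta_{0,\alpha}}e_{\nu*}&\text{if }\nu_n=0.\end{cases}
\]
On a simple module $x_{n+1}=0$. Setting $x_{n+1}=0$ gives the generators listed above for $\alpha'=\alpha$, except that for $\nu_n=\alpha=0$ we get the equivalent generator $-s_{x_n}-1$.
By \eqref{eq: top} the basis remains linearly independent. Thus $eB_{n+1}e/(x_{n+1})$ and $\HH_n(\alpha)$ have the same completions and the same completed parabolic subalgebras. This proves (2).
For (3), note that in \eqref{eq: induced} only the $u$ fixing the last position contribute to $e(\pi\rtimes N)$.
\end{proof}

The words of $X\rtimes N$ are obtained by cutting a word of $X$ as $\nu'\nu''$, and shuffling $\nu'$, $\tilde\nu''$ and a word of $N$. Cutting just after $*$ shows that
\begin{equation}\label{eq: nonzero}
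e(X\rtimes N)\ne0\quad\text{if $X,N\ne0$, $\wt X-*$ is plain, and $N$ has all its letters in $I$.}
\end{equation}

\subsection{Intertwining operators}
Repeat the construction of \S\ref{sec: R} with the signed permutation which reverses and negates the first block. This gives
\[
\KK_{X,N}(t):X_t\rtimes N\to\tilde X_{-t}\rtimes N.
\]
It is natural in $X$ and $N$. Identities in the Weyl group give $\KK_{\tilde X,N}(-t)\KK_{X,N}(t)=1$ and
\begin{align}
\KK_{X,Y\rtimes N}(t)&=(\RR_{Y,\tilde X}(t)\rtimes1)\,(1\rtimes\KK_{X,N}(t))\,(\RR_{X,Y}(t)\rtimes1),\label{eq: K1}\\
\KK_{X\times Y,N}(t)&=(1\rtimes\KK_{X,N}(t))\,(\RR_{X,\tilde Y}(2t)\rtimes1)\,(1\rtimes\KK_{Y,N}(t)).\label{eq: K2}
\end{align}
Let $d(X;N)$ be the order of the pole and $\kk_{X,N}$ the leading coefficient.
Again $d(X;N)+d(\tilde X;N)\ge0$, with equality if and only if $\kk_{X,N}$ is bijective.
In that case $\kk_{\tilde X,N}=\pm\kk_{X,N}^{-1}$, and $\kk_{X,N}$ induces a bijective $\kk_{X,N'}$ for every non-zero subquotient $N'$ of $N$.

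For a word $\nu$ of weight $\gamma$ put
\[
\kappa(\gamma)=\sum_{k<l}\langle\nu_k,\theta\nu_l\rangle-\#\{k:\nu_k=0\}.
\]
Then $\kappa(\gamma+\gamma')=\kappa(\gamma)+\kappa(\gamma')+\langle\gamma,\theta\gamma'\rangle$.

\begin{lemma}\label{lem: Kpole}
\begin{enumerate}
\item If $X$ is simple and has no non-zero $\theta$-invariant right piece, then $d(X;\one)=\kappa(\theta\wt X)$.
\item For $\delta=\delta(a)$, the module $\delta\rtimes\one$ is simple and $d(\delta;\one)=0=\kappa(\wt\delta)+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cut $\nu'\nu''$ of a word of $\tilde X$ gives words of weight $\wt X$ in $\tilde X\rtimes\one$ only if the weight of $\nu'$ is $\theta$-invariant.
In the situation of (1) this forces $\nu'$ to be empty, and we conclude as in Lemma \ref{lem: unmixed}.

A representation induced from a segment and a supercuspidal is irreducible if the segment contains no reducibility point (\cite{Ta}, \cite[\S3]{LT}). Hence $\ell_0(\delta)=1$.
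So $\kk_{\delta,\one}$ is bijective, and $\tilde\delta\simeq\delta$ gives $2d(\delta;\one)=0$. Counting the pairs of letters with sum $1$ and with sum $0$ gives $\kappa(\wt\delta)=-1$.
\end{proof}

\subsection{Coefficients}
For $z\in V\rtimes N$ let $\co(z)$ be the smallest submodule $N'\subset N$ such that $z\in V\rtimes N'$.
Write $z=\sum\tau_u(v\otimes n_{u,v})$ as in \eqref{eq: induced}, with $v$ running over a basis of $V$. Then $\co(z)$ is generated by the $n_{u,v}$, whatever reduced expressions are chosen.

\begin{lemma}\label{lem: coeff}
Let $V_1,V_2$ be simple and let $q:V_1\times V_2\to V$ be non-zero. Let $\varphi:U\times V_1\times V_2\to V\times U$ be a morphism such that
\[
\varphi(y\otimes v_1\otimes v_2)=\tau_\xi\big(q(v_1\otimes v_2)\otimes y\big)\qquad(y\in U,\ v_1\in V_1,\ v_2\in V_2).
\]
Let $z\in V_2\rtimes N$ and $v_1\ne0$. Then $z'=(\varphi\rtimes1)(y\otimes v_1\otimes z)\in V\rtimes(U\rtimes N)$ satisfies $\co(z')\supset y\otimes\co(z)$.
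\end{lemma}

\begin{proof}
Expanding $z$ as above, we have
\[
z'=\sum_{u,v}\tau_u\tau_\xi\big(q(v_1\otimes v)\otimes(y\otimes n_{u,v})\big).
\]
Here $\xi$ moves the block of $U$ to the front, and $u$ then acts on the blocks of $V_2$ and $N$ only.
The roots inverted by $\xi$ stay negative under $u$, so the lengths of $u$ and $\xi$ add.
Also, $u\xi$ keeps positive the simple roots of the Levi subgroup attached to $V\otimes(U\rtimes N)$.
Thus the $u\xi$ are distinct minimal coset representatives, and we may take $\tau_{u\xi}=\tau_u\tau_\xi$.
Finally, $q$ is injective on the simple generating subspace $V_1\otimes V_2$, so the vectors $q(v_1\otimes v)$ are linearly independent. Hence $y\otimes n_{u,v}\in\co(z')$.
\end{proof}

\section{Stable modules}\label{sec: stable}
In this section we fix a coloured list $\jj$, with signed diagram $\lambda$, and construct a real module $M(\jj)$.

\subsection{}
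Let $\zeta:\Z(I\cup\{*\})\to\R$ be a homomorphism. An $A$-module $X$ is \emph{$\zeta$-semistable} if $\zeta(\wt X)=0$ and $\zeta\ge0$ on its left pieces.

Let $\n$ be the positive part of the Kac--Moody algebra of the graph $I\cup\{*\}$, with generators $E_j$. (Only finitely many vertices matter in any statement.)
Characters satisfy the Serre relations \cite{KL}. So we may view $\ch X$ as the linear form $E_{\nu_1}\cdots E_{\nu_n}\mapsto\dim e_\nu X$ on $U(\n)$.
Let $\n_{\zeta<0}$ be the sum of the root spaces on which $\zeta<0$. By the Poincar\'e--Birkhoff--Witt theorem, $U(\n)_\gamma\subset\n_{\zeta<0}U(\n)$ whenever $\zeta(\gamma)<0$. Hence, if $\zeta(\wt X)=0$,
\begin{equation}\label{eq: ss}
X\text{ is $\zeta$-semistable if and only if $\ch X$ vanishes on }\n_{\zeta<0}U(\n).
\end{equation}

\begin{lemma}\label{lem: unique}
Let $\gamma$ be a positive real root and suppose that $\ker\zeta=\Z\gamma$. Then there is at most one simple $\zeta$-semistable module of weight $\gamma$.
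\end{lemma}

\begin{proof}
The part of weight $\gamma$ of $U(\n)/\n_{\zeta<0}U(\n)\simeq U(\n_{\zeta\ge0})$ is the line $\n_\gamma$. Use \eqref{eq: ss} and the linear independence of characters.
\end{proof}

\begin{lemma}\label{lem: reflstable}
Let $M=T_i^\mp(M')$ be as in Lemma \ref{lem: reflect}. If $\pm\zeta(i)>0$ and $M'$ is $\zeta\circ s_i$-semistable, then $M$ is $\zeta$-semistable.
\end{lemma}

\begin{proof}
Reversing all words and replacing $\zeta$ by $-\zeta$ if necessary, we may take $M=T_i^-(M')$ and $\zeta(i)>0$.
Let $\uu\subset\n$ be the sum of the root spaces other than $\C E_i$.
The $i$-th copy of $\mathfrak{sl}_2$ acts locally finitely on $U(\uu)$, and its Weyl element $\bar s_i$ acts by an algebra automorphism.

Let $f,f'$ be the restrictions of $\ch M,\ch M'$ to $U(\uu)$. They live on the $\mathfrak{sl}_2$-weights $1$ and $-1$ respectively.
Since $\eps_i^*(M)=0$, $\eps_i(M)=1$, $L_iM=M'$ and $\eps_i(M')=\eps_i^*(M')=0$, we have
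\[
f\circ\ad E_i=f',\qquad f'\circ\ad E_i=0.
\]
So both forms vanish on all irreducible summands of dimension other than $2$. It follows that $f=\pm f'\circ\bar s_i$.
As $\n_{\zeta<0}\subset\uu$ and $\bar s_i(\n_{\zeta<0})\subset\n_{\zeta\circ s_i<0}$, the form $f$ vanishes on $\n_{\zeta<0}U(\uu)$.
Finally $U(\n)=U(\uu)\oplus U(\n)E_i$, and $\ch M$ vanishes on the second summand. Apply \eqref{eq: ss}.
\end{proof}

\subsection{}
Let $\mu\subset\lambda$ be a Young diagram, with the signs inherited from $\lambda$. Let $\mu^t$ be its transpose. Put
\[
p_r(\mu)=\alpha-r+\mu_r,\qquad h_c(\mu)=\alpha+c-1-\mu_c^t.
\]
The $h_c(\mu)$ enumerate the complement of $\XX_\mu=\{p_r(\mu):r\ge1\}$, and $\XX_\lambda=\XX$.
Adding a box of content $i$ replaces the element $i-1$ of $\XX_\mu$ by $i$.
Let $\chi_\mu$ be the characteristic function of $\XX_\mu$, and let $\gamma_\mu\in\Z(J)$ be the sum of $*$ and the contents of the boxes of $\mu$. By induction on $\mu$,
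\begin{equation}\label{eq: ni}
n_i(\gamma_\mu)=\chi_\mu(i-1)-\chi_\mu(i),\qquad i\in I.
\end{equation}
So adding a box of content $i$ acts on $\gamma_\mu$ by $s_i$. In particular, $\gamma_\mu$ is a real root.

A function $H:I\to\R$ is \emph{adapted} to $\mu$ if, for every box $(r,c)$ of $\mu$, the number $H(p_r(\mu))-H(h_c(\mu))$ is non-zero and has the sign of the box. Define $\zeta_H$ by
\[
\zeta_H(i)=H(i)-H(i-1)\quad(i\in I),\qquad\zeta_H(\gamma_\mu)=0.
\]
Adapted functions exist. Indeed, let $v_c=-h_c(\lambda)-\frac12$ and $u_r=p_r(\lambda)+\frac12+\frac14\eta_r$, where $\eta_r$ is the colour of the second occurrence of $p_r(\lambda)$ in $\jj$ if there is one, and $0$ otherwise.
Both sequences are strictly decreasing, and the sign of a box $(r,c)$ is that of $u_r-v_c$. So we can take
\begin{equation}\label{eq: H}
H(p_r(\mu))=u_r,\qquad H(h_c(\mu))=v_c.
\end{equation}
Being adapted amounts to finitely many strict linear inequalities. For a generic adapted $H$ we have $\ker\zeta_H=\Z\gamma_\mu$.

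\begin{proposition}\label{prop: M}
For each $\mu\subset\lambda$ there is a unique simple module $M_\mu$ of weight $\gamma_\mu$ which is $\zeta_H$-semistable for every $H$ adapted to $\mu$. Moreover:
\begin{enumerate}
\item $M_\mu$ is real.
\item If $\mu$ is obtained from $\mu'$ by adding a box of content $i$ and sign $\pm$, then $M_{\mu'}$ satisfies the assumptions of Lemma \ref{lem: reflect}, and $M_\mu=T_i^\mp(M_{\mu'})$.
\item For adapted $H$, we have $\zeta_H>0$ on all left pieces of $M_\mu$ other than $0$ and $\gamma_\mu$.
\end{enumerate}
\end{proposition}

\begin{proof}
Uniqueness follows from Lemma \ref{lem: unique}. We prove existence, (1) and (2) by induction. For $\mu=\emptyset$ take the one-dimensional module with word $*$. It is real.

Let $\mu$ be obtained from $\mu'$ by adding the box $(r,c)$, so that $p_r(\mu')=i-1$ and $h_c(\mu')=i$. By \eqref{eq: ni}, $n_i(M_{\mu'})=1$.
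Take the function \eqref{eq: H} for $\mu'$, and raise the smaller of its values at $i-1$ and $i$ to slightly above the larger one.
The result is still adapted to $\mu'$. Indeed, if $u_r>v_c$, only the boxes $(r',c)$ with $r'<r$ are affected, and $u_{r'}>u_r$ for these.
If $u_r<v_c$, only the boxes $(r,c')$ with $c'<c$ are affected, and $v_{c'}>v_c$ for these.
Thus $\zeta_H(i)$ takes both signs as $H$ runs over the functions adapted to $\mu'$.
By semistability, $i$ is neither a left nor a right piece of $M_{\mu'}$.

Lemma \ref{lem: reflect} now shows that $M_\mu:=T_i^\mp(M_{\mu'})$ is real.
Let $H$ be adapted to $\mu$. Then $\pm\zeta_H(i)>0$. Exchanging the values of $H$ at $i-1$ and $i$ gives a function $H'$ adapted to $\mu'$, and $\zeta_{H'}=\zeta_H\circ s_i$.
So $M_\mu$ is $\zeta_H$-semistable by Lemma \ref{lem: reflstable}.

For (3), let $\gamma\ne0,\gamma_\mu$ be a left piece. Then $H\mapsto\zeta_H(\gamma)$ is a non-zero linear function which is non-negative on the open set of adapted functions. Hence it is positive there.
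\end{proof}

We write $M(\jj)=M_\lambda$.

\begin{corollary}\label{cor: support}
The product $\pi\times M(\jj)$ is simple if and only if $\rho[\alpha]\notin\supp T_\jj(\pi)$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop: M} and Lemma \ref{lem: reflect} we may assume that $\lambda=\emptyset$.
Then Lemma \ref{lem: unmixed} gives $d(\pi,M_\emptyset)+d(M_\emptyset,\pi)=m_\alpha(\pi)$. Apply Theorem \ref{thm: KKKO}.
\end{proof}

\subsection{Repeated entries}\label{sec: ties}
Let $H_0(x)=x(x+1)/2$. On plain weights, $\zeta_{H_0}$ is the exponent. Since
\[
H_0(p)-H_0(h)=\tfrac12(p-h)(p+h+1),
\]
the function $H_0$ is adapted to $\lambda$ if $\jj$ has no repeated entries. In general it lies in the closure of the convex cone of adapted functions.

Define the sign of a repeated entry to be the colour of its second occurrence.
Let $k_\pm$ be the number of repeated entries $a$ of sign $\pm$, and let $D_\pm$ be the product of the corresponding $\delta(a)$.
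Deleting both copies of a repeated entry $a$ gives another coloured list. This replaces $a\in\XX$ by $-1-a$, and subtracts $\wt\delta(a)$ from $\gamma_\lambda$.
Let $\jj_0$ be obtained by deleting all repeated entries, and $\jj_\pm$ by deleting those of sign $\mp$. Put
\[
M=M(\jj),\qquad M_0=M(\jj_0),\qquad M_\pm=M(\jj_\pm).
\]

\begin{proposition}\label{prop: ties}
\begin{enumerate}
\item $M$ is the unique simple quotient of $D_+\times M_0\times D_-$. Its restriction to the weights $(\wt D_+,\wt M_0,\wt D_-)$ is $D_+\otimes M_0\otimes D_-$.
\item A plain left piece of $M$ has exponent $\ge0$. If the exponent is $0$, the piece is the weight of a product of some of the factors of $D_+$.
\item A plain right piece of $M$ has exponent $\le0$. If the exponent is $0$, the piece is the weight of a product of some of the factors of $D_-$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P=D_+\times M_0\times D_-$ and $\zeta=\zeta_{H_0}$. Each factor $M_0$ or $\delta(a)$ of $P$ has weight in $\ker\zeta$, and $\zeta>0$ on its proper non-zero left pieces.
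So $\zeta\ge0$ on the left pieces of $P$, with equality only for those made up of entire factors. The weights of the factors are linearly independent.
Hence the restriction of $P$ to the weights in (1) is the simple module $D_+\otimes M_0\otimes D_-$. As it generates $P$, there is a unique simple quotient $Q$ of $P$, and $Q$ has the same restriction.

We prove (2) for $Q$. Let $\delta=\delta(a)$ be a factor of $D_-$, and write $D_-\simeq\delta\times D'$.
The pairs $(\delta,M_0)$ and $(M_0,\delta)$ are unmixed. By Lemma \ref{lem: unmixed} and \eqref{eq: ni},
\[
d(\delta,M_0)+d(M_0,\delta)=\sum_{i=-a}^an_i(M_0)=1.
\]
So the cokernel $C$ of $\rr_{\delta,M_0}$ is non-zero. By Lemma \ref{lem: unmixed} and its proof, $\wt\delta$ is not a left piece of $C$.
Since $Q$ is a quotient of $D_+\times C\times D'$, no plain left piece of $Q$ of exponent $0$ involves $\delta$. This gives (2) for $Q$, and (3) is symmetric.

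Now let $H$ be a generic adapted function close to $H_0$. For a repeated entry $a$, the number $\zeta_H(\wt\delta(a))=H(a)-H(-1-a)$ has the sign of $a$ as defined above.
By (2) and (3), $\zeta_H\ge0$ on the left pieces of $Q$ on which $\zeta$ vanishes. On the others $\zeta_H>0$ by continuity. Hence $Q\simeq M$ by Lemma \ref{lem: unique}.
\end{proof}

Applying the proposition also to $\jj_\pm$, we get surjections
\begin{equation}\label{eq: surj}
D_+\times M_0\to M_+,\quad M_0\times D_-\to M_-,\quad M_+\times D_-\to M,\quad D_+\times M_-\to M.
\end{equation}
Moreover,
\begin{equation}\label{eq: strict}
\text{the non-zero plain right pieces of $M_+$ and of $\widetilde{M_-}$ have negative exponent.}
\end{equation}

\begin{lemma}\label{lem: kappa}
$\kappa(\gamma_\lambda)+\kappa(\theta\gamma_\lambda)=-k_+-k_-$.
\end{lemma}

\begin{proof}
We show that for every $\mu\subset\lambda$,
\[
\kappa(\gamma_\mu)+\kappa(\theta\gamma_\mu)=-\sum_{0\le x\in I}\chi_\mu(x)\big(1-\chi_\mu(-1-x)\big).
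\]
Both sides vanish for $\mu=\emptyset$. Add to $\mu$ a box of content $i$. By \eqref{eq: ni}, the left-hand side increases by
\[
n_{-i}(\gamma_\mu)-2\delta_{i,0}=\chi_\mu(-i-1)-\chi_\mu(-i)-2\delta_{i,0}.
\]
For $|i|\ge1$ the right-hand side visibly increases by the same amount.
For $i=\frac12$, $0$, $-\frac12$ it increases by $\chi_\mu(-\frac32)-1$, $-1$, $-\chi_\mu(\frac12)$ respectively. These agree with the left-hand side, because $\chi_\mu(i-1)=1$ and $\chi_\mu(i)=0$.
\end{proof}

\begin{corollary}\label{cor: Kbij}
The operator $\kk_{M,\one}$ is bijective.
\end{corollary}

\begin{proof}
We have $d(M;\one)\le d(M_+\times D_-;\one)$. Using \eqref{eq: K2}, decompose $\KK_{M_+\times D_-,\one}$ into operators attached to the single factors $M_+,\delta(a)$ and to pairs of them.
The pairs which occur are $(M_+,\delta(a))$ and $(\delta(a),\delta(a'))$ with $a\ne a'$. They are unmixed, the former by \eqref{eq: strict}.
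Lemmas \ref{lem: unmixed} and \ref{lem: Kpole} and the addition formula for $\kappa$ give
\[
d(M;\one)\le\kappa(\theta\gamma_\lambda)+k_-.
\]
In the same way, the surjection $\widetilde{M_-}\times D_+\to\tilde M$ gives $d(\tilde M;\one)\le\kappa(\gamma_\lambda)+k_+$.
By Lemma \ref{lem: kappa}, $d(M;\one)+d(\tilde M;\one)\le0$.
\end{proof}

\section{An irreducibility result}\label{sec: irred}

\subsection{}
We keep the notation of \S\ref{sec: ties}.

\begin{proposition}\label{prop: key}
Let $N$ be a simple $B$-module such that $\kk_{M,N}$ is bijective. Then $M\rtimes N$ is simple.
\end{proposition}

As in \cite{KKKO1}, we test a submodule against a second copy of $M$. If $\jj$ has no repeated entries then $D_\pm=\one$, and the proof is over at \eqref{eq: step}.

\begin{proof}
Let $X\subset M\rtimes N$ be a non-zero submodule, and let $X'=\kk_{M,N}(X)\subset\tilde M\rtimes N$.
By naturality, $\KK_{M,M\rtimes N}(t)$ maps $M_t\rtimes X$ to $\tilde M_{-t}\rtimes X$.
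Take the leading coefficients of the three factors in \eqref{eq: K1}. Since $M$ is real, $\rr_{M,M}$ is a non-zero scalar, and we obtain
\begin{equation}\label{eq: probe}
(\rr_{M,\tilde M}\rtimes1)(M\rtimes X')\subset\tilde M\rtimes X.
\end{equation}

By \eqref{eq: surj} and \eqref{eq: duality} there are morphisms
\[
q:M_+\times D_-\twoheadrightarrow M,\qquad q':D_-\times\widetilde{M_+}\twoheadrightarrow\tilde M,\qquad\iota:\tilde M\hookrightarrow\widetilde{M_+}\times D_-.
\]
We use the same letters for the maps induced on $\cdot\rtimes N$. We claim that
\begin{equation}\label{eq: step}
q\big(M_+\rtimes\co(\iota x)\big)\subset X\qquad\text{for all }x\in X',
\end{equation}
where $\iota x$ is viewed in $\widetilde{M_+}\rtimes(D_-\rtimes N)$.

Since $D_-$ is real, $(q'\times1)(1\times\iota):D_-\times\tilde M\to\tilde M\times D_-$ is a multiple of $\rr_{D_-,\tilde M}$, by Theorem \ref{thm: KKKO}. On the other hand,
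\[
\RR_{M,\tilde M}(t)\,(q\times1)=(1\times q)(\RR_{M_+,\tilde M}(t)\times1)(1\times\RR_{D_-,\tilde M}(t)).
\]
Put $\varphi=\rr_{M_+,\tilde M}\circ(1\times q'):M_+\times D_-\times\widetilde{M_+}\to\tilde M\times M_+$. It follows that
\[
(1\times q)(\varphi\times1)(1\times1\times\iota):M_+\times D_-\times\tilde M\to\tilde M\times M
\]
is a scalar multiple of $\rr_{M,\tilde M}\circ(q\times1)$. So \eqref{eq: probe} gives
\[
(\varphi\rtimes1)(y\otimes v\otimes\iota x)\in\tilde M\rtimes q^{-1}(X)\qquad(y\in M_+,\ v\in D_-).
\]
A common piece of $M_+$ and $\tilde M$ must be plain, and the plain left pieces of $\tilde M$ have exponent $\ge0$.
Hence $(M_+,\tilde M)$ is unmixed, by \eqref{eq: strict}. By Lemma \ref{lem: unmixed}, $\pm\varphi$ satisfies the assumption of Lemma \ref{lem: coeff}, and \eqref{eq: step} follows.

The situation is symmetric under exchanging $X$ with $X'$ and replacing $(M,M_+,D_-)$ by $(\tilde M,\widetilde{M_-},D_+)$.
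So, with $\bar q:\widetilde{M_-}\times D_+\twoheadrightarrow\tilde M$ and $\bar\iota:M\hookrightarrow M_-\times D_+$, we also have
\begin{equation}\label{eq: step2}
\bar q\big(\widetilde{M_-}\rtimes\co(\bar\iota x)\big)\subset X'\qquad\text{for all }x\in X.
\end{equation}

Let $q_0:D_+\times M_0\times D_-\twoheadrightarrow M$ be the surjection through $q$. Since $X'\ne0$, \eqref{eq: step} provides $0\ne z\in D_-\rtimes N$ such that
\[
x:=q_0(y\otimes v\otimes z)\in X\qquad\text{for all }y\in D_+,\ v\in M_0.
\]
The pair $(D_+,M_-)$ is unmixed, by \eqref{eq: strict}.
So by Proposition \ref{prop: ties} for $\jj_-$, the restriction of $M_-\times D_+$ to the weights $(\wt D_+,\wt M_0,\wt D_-)$ is the simple module $\tau_\xi((M_0\otimes D_-)\otimes D_+)$.
By Schur's lemma, a non-zero multiple of
\[
\bar\iota q_0:D_+\times M_0\times D_-\to M_-\times D_+
\]
satisfies the assumption of Lemma \ref{lem: coeff}. Taking $y,v\ne0$ we get $\co(\bar\iota x)\supset y\otimes\co(z)=y\otimes N$. Therefore $\co(\bar\iota x)=D_+\rtimes N$.
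Now \eqref{eq: step2} shows that $X'=\tilde M\rtimes N$, whence $X=M\rtimes N$.
\end{proof}

Together with Corollary \ref{cor: Kbij} this gives the following.

\begin{corollary}\label{cor: simple}
The module $M(\jj)\rtimes\one$ is simple.
\end{corollary}

\subsection{}
We also need to handle the factors $\delta(b_j)$ in \eqref{eq: tempered}. For these the analogue of \eqref{eq: probe} is vacuous, and we use the next term in $t$.

\begin{lemma}\label{lem: delta}
Let $\delta=\delta(b)$. If $\delta\times\pi$ is irreducible, then $\ell_0(\delta\times\pi)=\ell_0(\pi)$.
\end{lemma}

\begin{proof}
We must show that $\delta\rtimes N$ is simple for every composition factor $N$ of $\pi\rtimes\one$. Identify $\tilde\delta$ with $\delta=\C v$.
By Lemma \ref{lem: Kpole}, $\kk_{\delta,\one}$ is a scalar. By \eqref{eq: K1} and the assumption, so is $\kk_{\delta,\pi\rtimes\one}$, and hence so is $\kk_{\delta,N}$.
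Rescale $\KK_{\delta,N}(t)$ so that it is regular at $t=0$ with value $1$.

Since $\delta$ is real, $d(\delta,\delta)=0$ and $\rr_{\delta,\delta}=\pm1$. Thus
\[
\RR_{\delta,\delta}(t)(v\otimes v)\equiv\pm(1+tg)(v\otimes v)\pmod{t^2},\qquad g=\sum_wg_w\tau_w,
\]
where $g_w\in\C$ and $w$ runs over the minimal coset representatives, the longest of which is $\xi$.
Since $\langle\wt\delta,\wt\delta\rangle=-1$, \eqref{eq: top} shows that $g_\xi\ne0$.

Let $X\subset\delta\rtimes N$ be a submodule, and let $0\ne x=\sum_u\tau_u(v\otimes n_u)\in X$.
By \eqref{eq: K1}, the image of $v\otimes x$ under the rescaled operator $\KK_{\delta,\delta\rtimes N}(t)$ is congruent to
\[
2t\sum_u\tau_ug(v\otimes v\otimes n_u)
\]
modulo $t^2$ and modulo the summand $\delta_{-t}\otimes(\delta\rtimes N)$ of the identity coset. This image lies in $\delta_{-t}\rtimes X$.
Choose $u$ of maximal length with $n_u\ne0$. As in the proof of Lemma \ref{lem: coeff}, $u\xi$ is a minimal coset representative which determines $u$, and we may take $\tau_{u\xi}=\tau_u\tau_\xi$.
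Terms of smaller total length do not contribute to the component of $u\xi$ in \eqref{eq: induced}. So this component is $2tg_\xi\,v\otimes(v\otimes n_u)$ modulo $t^2$.
Hence $v\otimes n_u\in X$, and $X=\delta\rtimes N$.
\end{proof}

\section{Tempered representations}\label{sec: tempered}

\subsection{Classification}
By Corollary \ref{cor: simple}, \eqref{eq: nonzero} and Proposition \ref{prop: dict},
\[
\sigma(\jj):=e(M(\jj)\rtimes\one)
\]
is an irreducible representation. Its words are the shuffles of $\nu'$ and $\tilde\nu''$, where $\nu'*\nu''$ is a word of $M(\jj)$. In particular,
\begin{equation}\label{eq: pieces}
\text{every left piece of $\sigma(\jj)$ has the form $\gamma'+\theta\gamma''$,}
\end{equation}
where $\gamma'$ is a plain left piece and $\gamma''$ a plain right piece of $M(\jj)$.

We recall the facts that we need from \cite{Mo02,MT}. The basic assumption of these papers holds by \cite{Mo14}.
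Let $\sigma$ be a discrete series representation. Let $S(\sigma)$ be the set of $a$ such that $(\rho,2a+1)$ is a Jordan block of $\sigma$, together with $-\frac12$ if $-\frac12\in I$.
Let $\eta_\sigma$ be its sign function, with $\eta_\sigma(-\frac12)=1$. If $I=\Z$ we regard $\eta_\sigma$ only up to a global sign.
\begin{enumerate}
\item[(D1)] $S(\cusp)=I\cap[-\frac12,\alpha-1]$. If $\gamma$ is the weight of a word of $\sigma$, then
\[
\sum_{0\le a\in S(\sigma)}\wt\delta(a)=\sum_{0\le a\in S(\cusp)}\wt\delta(a)+\gamma+\theta\gamma.
\]
\item[(D2)] For consecutive $b<a$ in $S(\sigma)$, we have $\eta_\sigma(a)=\eta_\sigma(b)$ if and only if a word of $\sigma$ begins with $(a,a-1,\dots,b+1)$.
\item[(D3)] By successively deleting pairs of consecutive non-negative elements with equal signs, one reaches a set on whose non-negative elements the signs alternate.
Their number is $\lfloor\alpha\rfloor+1$ if $-\frac12\in I$ and the smallest of them has sign $1$, and it is $\lfloor\alpha\rfloor$ otherwise.
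\item[(D4)] The pair $(S(\sigma),\eta_\sigma)$ determines $\sigma$ if $\alpha>0$. If $\alpha=0$ it determines $\sigma$ up to the twist.
\item[(D5)] The representation $\delta(a_1)\times\dots\times\delta(a_m)\rtimes\sigma$ has length $2^k$, where $k$ is the number of distinct $a_j$ outside $S(\sigma)$ \cite[Theorem 13.1]{MT}.
Every irreducible tempered representation is a summand of one of these.
\end{enumerate}
Property (D2) is usually stated in terms of an embedding induced from the segment $[b+1,a]$. The two forms agree, because the first letter of a word of $\sigma$ always lies in $S(\sigma)$ \cite[Lemma 3.6]{MT}.
In (D4) with $\alpha=0$, the remaining invariant of \cite{MT} is a global sign. It is defined by means of the two constituents of $\rho\rtimes\cusp$, so the twist reverses it.

\begin{proposition}\label{prop: class}
\begin{enumerate}
\item Suppose that $\jj$ has no repeated entries. Then $\sigma(\jj)$ is a discrete series representation, and $S(\sigma(\jj))$ is the set of entries of $\jj$.
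Consecutive entries have equal signs if and only if they have different colours.
\item Every $\sigma(\jj)$ is tempered. Every irreducible tempered representation has the form \eqref{eq: tempered}, up to the twist if $\alpha=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The function $H_0$ is adapted. By Proposition \ref{prop: M} and \eqref{eq: pieces}, the non-zero left pieces of $\sigma(\jj)$ have positive exponent. So $\sigma(\jj)$ is square-integrable, by Casselman's criterion.
Adding a box of content $i$ to $\mu$ increases
\[
\sum_{0\le a\in I}\big(\chi_\mu(a)+1-\chi_\mu(-1-a)\big)\wt\delta(a)
\]
by $i+\theta i$. Hence (D1) shows that $S(\sigma(\jj))$ is the set of entries.

Let $b<a$ be consecutive entries. Suppose that $a$ has colour $+$ and $b$ has colour $-$. Then $a\in\XX$ and $b,\dots,a-1\notin\XX$.
So we can successively remove from $\lambda$ boxes of contents $a,\dots,b+1$, all of sign $+$. By Proposition \ref{prop: M}(2), a word of $M(\jj)$ begins with $(a,\dots,b+1)$.
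If the colours are reversed, we can remove boxes of contents $-a,\dots,-b-1$, all of sign $-$, and a word of $M(\jj)$ ends with $(-b-1,\dots,-a)$.
In both cases a word of $\sigma(\jj)$ begins with $(a,\dots,b+1)$.

Suppose now that $a$ and $b$ have the same colour. Define $H$ by $H(b)=H(-1-b)=H_0(a)$, and $H=H_0$ elsewhere. We claim that $H$ is adapted.
If the colour is $+$, then $\XX$ contains $b$ and $I\cap[-1-a,-1-b]$. The boxes affected by the change have $p_r\in\{b,-1-b\}$, and for these $H_0(h_c)\notin[H_0(b),H_0(a)]$.
If the colour is $-$, then $\XX$ misses $-1-b$ and $[b,a]$. The boxes affected have $h_c\in\{b,-1-b\}$, and for these $H_0(p_r)\notin[H_0(b),H_0(a)]$. The claim follows.

Since $H(-1-x)=H(x)$, we have $\zeta_H\circ\theta=-\zeta_H$ on plain weights.
By Proposition \ref{prop: M}(3) and \eqref{eq: pieces}, $\zeta_H>0$ on the non-zero left pieces of $\sigma(\jj)$.
But on the weight of $(a,\dots,b+1)$ it takes the value $H(a)-H(b)=0$. So no word of $\sigma(\jj)$ begins in this way. Now (1) follows from (D2).

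(2) Let $\sigma_0$ be a discrete series representation with $S(\sigma_0)=\{a_1<\dots<a_m\}$. Give $a_j$ the colour $(-1)^j\eta_{\sigma_0}(a_j)$.
The deletions in (D3) change neither the remaining colours nor the weighted sum of the colours, and at the end this sum is $\pm\alpha$.
After reversing all colours if necessary, we get a coloured list $\jj_0$. By (1) and (D4), $\sigma_0=\sigma(\jj_0)$, up to the twist if $\alpha=0$.

Let $b_1,\dots,b_k\ge0$ be distinct elements of $I\setminus S(\sigma_0)$, and let $D=\delta(b_1)\times\dots\times\delta(b_k)$.
There are $2^k$ coloured lists $\jj$ obtained from $\jj_0$ by inserting each $b_j$ twice.
By Proposition \ref{prop: ties}, the modules $M(\jj)$ are composition factors of $D\times M(\jj_0)$. They are distinct, because $\wt D_+$ is the largest plain left piece of $M(\jj)$ of exponent $0$. Hence
\[
\sum_\jj\sigma(\jj)\le D\rtimes\sigma(\jj_0)
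\]
in the Grothendieck group. By (D5) equality holds. By (D5) again, the summands remain irreducible when we induce with further factors $\delta(b)$, $b\in S(\sigma_0)\cup\{b_1,\dots,b_k\}$, and all tempered representations arise in this way.
\end{proof}

\begin{remark}\label{rem: repeated}
The summand $\sigma(\jj)$ can also be reached from the discrete series. Let $a\ge1$ be an entry of $\jj'$ which is not repeated, and suppose that lowering it to $a-1$, keeping its place and colour, gives a coloured list $\jj$.
This removes one box and preserves the signs of the others. By Proposition \ref{prop: M}(2), $\rho[a]\otimes\sigma(\jj)$ occurs in the Jacquet module of $\sigma(\jj')$.
Every list arises by such steps from one without repetitions. This is the way in which the characters of component groups of tempered parameters behave under Jacquet functors; see \cite{At20} for symplectic and split odd orthogonal groups.
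\end{remark}

\subsection{Proof of Theorem \ref{thm: main}}
Let $M=M(\jj)$, and assume first that $l=0$. Let $N_1,\dots,N_s$ be the composition factors of $\pi\rtimes\one$, so that $s=\ell_0(\pi)$.
By Proposition \ref{prop: dict}, in the Grothendieck group we have
\begin{equation}\label{eq: final}
\pi\rtimes\sigma(\jj)=e(\pi\times M\rtimes\one)=\sum_{j=1}^se(M\rtimes N_j).
\end{equation}
By \eqref{eq: nonzero}, the length of $\pi\rtimes\sigma(\jj)$ is at least $s$, and also at least $\ell(\pi\times M)$.
It is also at least $\ell(\tilde\pi\times M)$, because $\pi\rtimes\sigma(\jj)$ and $\tilde\pi\rtimes\sigma(\jj)$ have the same composition factors.
So if (a) fails, then $\pi\rtimes\sigma(\jj)$ is reducible, by Corollary \ref{cor: support}.

Suppose that (a) holds. Then $M\times\pi$ and $M\times\tilde\pi$ are simple, and hence so is $\pi\times\tilde M$.
By \eqref{eq: K1} and Corollary \ref{cor: Kbij}, $\kk_{M,\pi\rtimes\one}$ is bijective, and therefore so is each $\kk_{M,N_j}$.
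By Proposition \ref{prop: key}, each $M\rtimes N_j$ is simple. Now \eqref{eq: final} gives $\ell(\pi\rtimes\sigma(\jj))=s$.

In the general case let $\pi'=\delta(b_1)\times\dots\times\delta(b_l)\times\pi$. Then
\[
\ell(\pi\rtimes\sigma)=\ell(\pi'\rtimes\sigma(\jj))\ge\ell(\pi\rtimes\sigma(\jj))\ge\ell_0(\pi),
\]
and $\pi\rtimes\sigma$ is reducible if (a) or (b) fails.
Suppose that both hold. By Theorem \ref{thm: KKKO} and Lemma \ref{lem: delta}, applied to one factor at a time, $\pi'$ is irreducible and $\ell_0(\pi')=\ell_0(\pi)$.
Since $\sigma$ is irreducible, so is each $\delta(b_j)\rtimes\sigma(\jj)$. By the case already treated, $M$ commutes with each $\delta(b_j)$.
It also commutes with $\pi$ and $\tilde\pi$, and hence with $\pi'$ and $\tilde\pi'$.
By Theorem \ref{thm: KKKO} and Corollary \ref{cor: support}, $\pi'$ satisfies (a). Therefore
\[
\ell(\pi\rtimes\sigma)=\ell(\pi'\rtimes\sigma(\jj))=\ell_0(\pi')=\ell_0(\pi).
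\]
The theorem is proved. \qed

\end{document}
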